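\documentclass[preprint,prb,eqsecnum,aps]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\bk}{{\bf k}}
\newcommand{\br}{{\bf r}}
\newcommand{\hk}{\hat{\bf k}}
\newcommand{\hr}{\hat{\bf r}}
\newcommand{\be}{\bm{\epsilon}}
\newcommand{\pw}{e^{i\bk\cdot\br}}
\begin{document}

\title{Multiple energy x--ray holography:\\
exact elimination of the polarization effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in single scattering, two x--ray holograms recorded with
orthogonal linear polarizations can be converted in closed form into the
hologram that a scalar wave would produce. The conversion removes the
Thomson factor and its near field corrections for all atoms at once. It
needs no atomic positions, scattering factors or multipole expansion, and
it works on a limited cone of directions. It is exact up to a monopole and
dipole background, which over an energy band contains only twelve unknown
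constants. A third polarization gives an error bound that is uniform over
the image. The same data remove any atomic form factor whose inverse is
quadratic in $q^2$. At a single energy we prove that one polarization cannot
give an exact correction, and that the background cannot be avoided.
\end{abstract}
\maketitle

\section{Introduction.}

Holography with atomic resolution rests on Sz\"oke's proposal~\cite{szoke}
to place the source of Gabor's reference wave~\cite{gabor} inside the sample.
With x--rays this was achieved by Tegze and Faigel~\cite{tegze}. In the
reciprocal arrangement of Gog {\em et al.}~\cite{gog}, called multiple energy
x--ray holography (MEXH), a fluorescing atom measures the local intensity
produced by an external beam of wave vector $\bk$. The neighbours of that
atom are then imaged by Barton's transform~\cite{barton}.

This transform is designed for scalar waves and point scatterers. A real
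hologram contains the Thomson factor, which is a different function of $\hk$
for each neighbour and therefore weakens and deforms each spot in a different
way~\cite{len}. It also contains near field terms and the effects of the size
of the atoms~\cite{adams,miller,chukh}. Bai~\cite{bai} has given the complete
forward expressions, and finds that the curvature of the wave alone changes
the scattering factor of a first neighbour in iron by up to 20\%.

Three kinds of remedy are known. The SWIFT method~\cite{swift} divides the
data by the scattering factor expected at the image point, and is singular
where that factor vanishes. Bortolani, Celli and Marvin (BCM)~\cite{bcm},
whose work is the closest to ours, use measurements instead of a model. From
three polarizations they synthesize the one perpendicular to the position
$\br_s$ of a chosen atom. This repairs the spots on the line through $\br_s$,
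which must be known beforehand, and leaves the others deformed. Later work has
turned to numerical inversion, by iterative deconvolution of a scalar
model~\cite{march}, by maximum entropy~\cite{matsu}, or by spherical harmonic
analysis~\cite{wang}. To our knowledge, no operation on the data has been
given that removes the polarization effect exactly and for all atoms together.

Here we construct such an operation. Section~II states the model. In Sec.~III
we show that the whole polarization dependence of the hologram derives from
one scalar potential in $\bk$ space. In Sec.~IV this potential, and from it
the scalar hologram, are obtained from two measurements. Section~V bounds the
effect of errors in the data, and Sec.~VI treats the form factor. In Sec.~VII
we find what any linear scheme can achieve at a single energy. Section~VIII
compares the result with that of BCM on their own example.

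\section{The basic equations.}

The detecting atom is at the origin, and its yield is proportional to
$|{\bf E}(0)|^2$. The incident field is $\be\,\pw$, with $|\be|=1$ and
$\be\cdot\bk=0$; $\be$ may be complex. It induces in the sample the dipole
density $-(r_e/k^2)\rho(\br)\,\be\,\pw$, where $r_e$ is the classical electron
radius and $\rho$ is the electron density of the neighbours.

We suppose that $\rho$ is integrable, smooth near the origin, and decays at
least exponentially, as for any finite cluster. Otherwise it is arbitrary.
It may also contain point terms $Z_s\delta(\br-\br_s)$ with complex $Z_s$,
which represent small atoms or isotropic dispersion corrections. Unless
otherwise stated, $\rho$ does not depend on the energy. As in
Refs.~\onlinecite{bai} and~\onlinecite{bcm}, multiple scattering and the
square of the object wave are neglected. The word {\em exact} always refers to
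this model.

For any kernel $F(\bk,\br)$ we write
\[
\langle F\rangle=-r_e\int\rho(\br)\,F(\bk,\br)\,d^3\br+c.c.
\]
With $g_0=e^{ikr}/r$, the field of a dipole ${\bf p}$ is
$(k^2+\nabla\nabla)g_0\,{\bf p}$. Derivatives along $\be$ do not act on $\pw$.
Hence the hologram $|{\bf E}(0)|^2-1$ is
\begin{equation}
\chi_{\be}(\bk)=\Big\langle K+\frac{\epsilon_i^*\epsilon_j}{k^2}\,
\frac{\partial^2K}{\partial r_i\partial r_j}\Big\rangle ,
\qquad K=g_0\,\pw ,\label{chi}
\end{equation}
with a sum over repeated indices. The first term,
\begin{equation}
S(\bk)=\langle K\rangle ,\label{S}
\end{equation}
is the {\em scalar hologram}. For point atoms its transform is
\begin{align}
U(\br;k)&=\frac1{4\pi}\int S(\bk)\,e^{-i\bk\cdot\br}\,d\hk\nonumber\\
&=-r_e\sum_s\big[Z_sg_0(r_s)\,j_0(k|\br-\br_s|)
+Z_s^*g_0^*(r_s)\,j_0(k|\br+\br_s|)\big],\label{spots}
\end{align}
where the $j_l$ are spherical Bessel functions. Every atom, and every twin,
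gives the same spherical spot. Our aim is to obtain $S$ from measurable
holograms.

Put $x=kr$ and
\begin{equation}
g_1=(ix-1)\frac{e^{ix}}{r^3},\qquad
g_2=(3-3ix-x^2)\frac{e^{ix}}{r^5}.
\end{equation}
Direct differentiation gives
\begin{subequations}
\begin{align}
\nabla_{\br}\,g_0&=\br\,g_1, & \nabla_{\br}\,g_1&=\br\,g_2,\label{up}\\
\nabla_{\bk}\,g_2&=-\bk\,g_1, & \nabla_{\bk}\,g_1&=-\bk\,g_0.\label{down}
\end{align}
\end{subequations}
By Eq.~(\ref{up}), the kernel in Eq.~(\ref{chi}) is, for $r\neq0$,
\begin{equation}
\Big(g_0+\frac{g_1}{k^2}+\frac{g_2}{k^2}\,|\be\cdot\br|^2\Big)\pw .
\label{kernel}
\end{equation}
For $x\gg1$ this reduces to $(1-|\be\cdot\hr|^2)K$, the form on which the BCM
correction is based. We keep the full expression.

\section{The hologram potential.}

Equations~(\ref{up}) and (\ref{down}) run through the same three functions in
opposite directions. This lets us exchange derivatives with respect to the
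unknown position for derivatives with respect to $\bk$, which the experimenter
controls. Define
\[
V(\bk,\br)=-g_2\,\pw .
\]
Differentiating $K$ twice with (\ref{up}), and $V$ twice with (\ref{down}),
we find the same expression:
\begin{equation}
\frac{\partial^2K}{\partial r_i\partial r_j}
=\big[g_1\delta_{ij}+g_2r_ir_j+ig_1(k_ir_j+k_jr_i)-g_0k_ik_j\big]\pw
=\frac{\partial^2V}{\partial k_i\partial k_j}.\label{master}
\end{equation}
The derivatives on the right can be taken outside the integral over the
sample. Only the real part of $\epsilon_i^*\epsilon_j$ contributes, so that
\begin{equation}
\chi_{\be}=S+\frac{\epsilon_i^*\epsilon_j}{k^2}\,
\frac{\partial^2\Omega}{\partial k_i\partial k_j},
\qquad \Omega(\bk)=\langle V\rangle .\label{main}
\end{equation}
Thus {\em for every sample and every polarization, the hologram differs from
the scalar one by a second derivative of a single real function
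$\Omega(\bk)$}. This identity is the basis of all that follows.

Let $\vartheta,\varphi$ be the polar angles of $\bk$ about an axis fixed in the
sample, for instance the surface normal. Let $\chi_1$, $\chi_2$, $\chi_3$ be the
holograms for
\[
\be_1=\hat{\bm\varphi},\qquad \be_2=\hat{\bm\vartheta},\qquad
\be_3=(\be_1+\be_2)/\sqrt2 .
\]
The first two are then the ordinary $s$ and $p$ polarizations. Put
\[
\Phi=\Omega/k^4,\qquad D=k\,\partial_k .
\]
In spherical coordinates Eq.~(\ref{main}) reads
\begin{subequations}\label{three}
\begin{align}
\chi_1&=S+\big(D+4+\cot\vartheta\,\partial_\vartheta
+\sin^{-2}\!\vartheta\,\partial_\varphi^2\big)\Phi,\label{chi1}\\
\chi_2&=S+\big(D+4+\partial_\vartheta^2\big)\Phi,\label{chi2}\\
\chi_3&=\tfrac12(\chi_1+\chi_2)
+\partial_\vartheta\big(\partial_\varphi\Phi/\sin\vartheta\big).\label{chi3}
\end{align}
\end{subequations}
We shall call {\em background} any function of the form
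\begin{equation}
a(k)+{\bf b}(k)\cdot\hk ,\label{back}
\end{equation}
that is, one containing only the spherical harmonics $l=0,1$.

Two further identities will be needed. Since $g_0$ solves the Helmholtz
equation, $\nabla_{\br}^2K=2i\bk\cdot\nabla_{\br}K$. Applying this twice, and
contracting (\ref{master}) with $\delta_{ij}$ and with $k_ik_j$, we get
\begin{equation}
\nabla_{\br}^2K=\nabla_{\bk}^2V,\qquad
\nabla_{\br}^4K=-4(\bk\cdot\nabla_{\br})^2K=-4k^2\partial_k^2V.\label{lap}
\end{equation}
Next, (\ref{up}) and (\ref{down}) give
$\nabla_{\br}K=-i\nabla_{\bk}(g_1\pw)$, and therefore
$\nabla_{\bk}^2V=2D(g_1\pw)$. They also give
\[
\nabla_{\bk}^2(g_1\pw)=-2(1+ix+i\bk\cdot\br)K=-2(D+1)K .
\]
Since $\nabla_{\bk}^2D=(D+2)\nabla_{\bk}^2$, it follows that
\begin{equation}
\nabla_{\bk}^4\Omega+4(D+1)(D+2)S=0.\label{bih}
\end{equation}

The singularity of $V$ needs a comment when the tails of the neighbours reach
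the origin. The derivatives in (\ref{chi}) are then taken as distributions, and
$\partial^2K/\partial r_i\partial r_j$ is a principal value plus
$-(4\pi/3)\delta_{ij}\delta(\br)$. Expansion at small $r$ gives
\[
V+\frac{3(1+i\bk\cdot\br)}{r^5}=\frac{3(\bk\cdot\hr)^2-k^2}{2r^3}+O(r^{-2}),
\]
and the $\bk$ derivatives of the remainder are also $O(r^{-2})$. The leading
term has zero angular mean. In the definition of $\Omega$ we therefore replace
$V$ by the principal value of the left side, plus $-(2\pi/3)k^2\delta(\br)$.
With this change, which adds only terms of the form (\ref{back}) to the kernel,
the two outer members of (\ref{master}) are equal as distributions, and
(\ref{main}) holds as written. Finally, $\nabla_{\br}^2K$ exceeds
$2i\bk\cdot\nabla_{\br}K$ by $-4\pi\delta(\br)$. This adds a constant to
$\nabla_{\bk}^2\Omega$, which drops out of (\ref{bih}), and a background to
$\langle\nabla_{\br}^4K\rangle$.

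\section{Removal of the angular anisotropies.}

In the difference of (\ref{chi2}) and (\ref{chi1}) both $S$ and the energy
derivative cancel:
\begin{equation}
Q\equiv\chi_2-\chi_1={\cal Q}\Phi,\qquad
{\cal Q}=\partial_\vartheta^2-\cot\vartheta\,\partial_\vartheta
-\sin^{-2}\!\vartheta\,\partial_\varphi^2 .\label{Q}
\end{equation}
The operator ${\cal Q}$ annihilates every background. We now solve
(\ref{Q}) at fixed $k$, on a cone $\vartheta\le\vartheta_0$ of any aperture.

Expand $\Phi=\sum_m\Phi_m(\vartheta)e^{im\varphi}$, and $Q$ likewise. Since
$\Phi$ is smooth at the pole, $\Phi_m$ is $\vartheta^{|m|}$ times a smooth even
function. Subtracting a suitable background, we obtain a solution $\Phi^\circ$
of (\ref{Q}) with
\begin{equation}
\Phi_0^\circ=O(\vartheta^4),\qquad\Phi^\circ_{\pm1}=O(\vartheta^3),\qquad
\Phi^\circ_m=O(\vartheta^2)\quad(|m|\ge2).\label{pole}
\end{equation}
Put $t=\ln\tan(\vartheta/2)$, so that $d/dt=\sin\vartheta\,d/d\vartheta$, and
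write $\Phi_m^\circ=F_m(t)\sin\vartheta$. With dots for $t$ derivatives,
\[
\sin^2\!\vartheta\;Q_m=\ddot\Phi^\circ_m-2\cos\vartheta\,\dot\Phi^\circ_m
+m^2\Phi^\circ_m=\sin\vartheta\,\big[\ddot F_m+(m^2-1)F_m\big].
\]
This is a forced oscillator, with Green function
\[
G_0(\tau)=\sinh\tau,\qquad G_{\pm1}(\tau)=\tau,\qquad
G_m(\tau)=\frac{\sin(\tau\sqrt{m^2-1})}{\sqrt{m^2-1}}\quad(|m|\ge2).
\]
Integration from $t_0$ to $t$ produces the boundary terms
$G_m(t-t_0)\dot F_m(t_0)+\dot G_m(t-t_0)F_m(t_0)$. By (\ref{pole}), $F_m$ and
$\dot F_m$ are $O(e^{3t_0})$, $O(e^{2t_0})$ and $O(e^{t_0})$ in the three
cases, so these terms vanish as $t_0\to-\infty$. Hence
\begin{equation}
\Phi_m^\circ(\vartheta)=\sin\vartheta\int_0^\vartheta
G_m\!\left(\ln\frac{\tan(\vartheta/2)}{\tan(\vartheta'/2)}\right)
Q_m(\vartheta')\,d\vartheta' .\label{inv}
\end{equation}
Only data inside the cone are used. Following (\ref{chi1}), we then form
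\begin{equation}
S^\circ=\chi_1-\big(D+4+\cot\vartheta\,\partial_\vartheta
+\sin^{-2}\!\vartheta\,\partial_\varphi^2\big)\Phi^\circ .\label{Srec}
\end{equation}
If $\Omega=k^4\Phi^\circ+a+{\bf b}\cdot\hk$, comparison with (\ref{chi1}) gives
\begin{equation}
S=S^\circ-k^{-4}\big[Da+(D-1){\bf b}\cdot\hk\big].\label{diff}
\end{equation}

This is our main result. {\em Equations (\ref{inv}) and (\ref{Srec}) turn the
two holograms $\chi_1$ and $\chi_2$ into the scalar hologram of the whole
sample, exactly, up to a background.} No property of the sample enters the
formulae. Since backgrounds also drop out of (\ref{chi3}), the third
measurement of BCM is determined by the first two.

The background is easily dealt with. On the full sphere one may simply discard
the harmonics $l=0,1$. By the addition theorem, this subtracts from the spot
$j_0(k|\br-\br_s|)$ the known function
\begin{equation}
j_0(x)j_0(x_s)+3j_1(x)j_1(x_s)\,\hr\cdot\hr_s ,\label{ghost}
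\end{equation}
where $x_s=kr_s$. For $x,x_s\gg1$ it is at most about $4/(xx_s)$.

Over an energy band more can be said. Insert (\ref{diff}) and the corresponding
$\Omega$ in Eq.~(\ref{bih}). This gives a fourth order Euler equation, with known
right side, for $a$ ($l=0$) and for each component of ${\bf b}$ ($l=1$). The
homogeneous solutions are the powers $k^\sigma$ with
\[
(\sigma-l)\big[(\sigma+l+1)(\sigma-l-2)(\sigma+l-1)
-4(\sigma-2)(\sigma-3)\big]=0 .
\]
The roots are $0,\,2,\,2\pm i\sqrt7$ for $l=0$, and $1,\,3,\,1\pm i\sqrt7$ for
$l=1$. The root $\sigma=l$ does not contribute to (\ref{diff}). Thus $S$ is
found by quadratures, on the whole band, up to a real combination of the twelve
functions
\begin{equation}
k^{-2},\qquad k^{-2\pm i\sqrt7},\qquad k^{-1}\hat k_j,\qquad
k^{-3\pm i\sqrt7}\,\hat k_j .\label{twelve}
\end{equation}
In principle even these constants are fixed by the data. At fixed $\hk$, $S$ is
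analytic in a strip about the real $k$ axis, while every nonzero combination of
(\ref{twelve}) is unbounded as $k\to0$. Two samples with the same
$\chi_1,\chi_2$ on a cone and a band therefore have the same $S$. This last
remark is a uniqueness statement, and does not provide a stable way to find the
constants.

If $\rho$ depends on the energy, Eqs.~(\ref{Q}) and (\ref{inv}) are unaffected,
since they involve one energy only. In (\ref{Srec}), $D$ now acts on $\rho$ too.
For a dispersive point atom this changes the weight $Z_sg_0$ in (\ref{spots})
into $Z_sg_0+(DZ_s)g_2/k^4$. The shape of the spot is unchanged.

The potential is also useful without any energy derivative. For point atoms
\begin{equation}
\Phi=r_e\sum_sZ_s\,\frac{g_2(r_s)}{k^4}\,e^{i\bk\cdot\br_s}+c.c.,\label{Phi}
\end{equation}
so {\em $\Phi$ is itself a hologram with isotropic scattering amplitudes}, and
(\ref{inv}) gives it at a single energy, up to a background. Its image is
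(\ref{spots}) with $g_0$ replaced by $-g_2/k^4$, a weight that falls as
$r_s^{-3}$. A distant atom then contributes $O(r_s^{-4})$ at a fixed image
point. The lattice sum converges absolutely, whereas the scalar sum at the
origin grows with the radius of the cluster and had to be subtracted by
BCM.

If the usual weight $1/r_s$ is preferred, let $T=(\chi_1+\chi_2)/2$ and let
$\Delta$ be the Laplacian on the unit sphere. Equations (\ref{three}) and
(\ref{down}) give
\begin{equation}
T-\tfrac12\Delta\Phi=S+(D+4)\Phi
=\Big\langle\Big(g_0+\frac{g_1}{k^2}
-i\,\bk\cdot\br\,\frac{g_2}{k^4}\Big)\pw\Big\rangle .\label{single}
\end{equation}
The left side again needs one energy only. Since
$-g_2/k^4=(g_0+g_1/k^2)[x^{-2}+O(x^{-3})]$, the kernel equals
$(g_0+g_1/k^2)[e^{i(1+x^{-2})\bk\cdot\br}+O(x^{-2})]$. To this accuracy each
spot is spherical, and is moved outwards by the known distance $1/(k^2r_s)$.

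\section{Sensitivity to errors.}

For $|m|\ge2$ the kernel in (\ref{inv}) is bounded by $(m^2-1)^{-1/2}$, so that
fine azimuthal noise is damped in $\Phi$. Equation~(\ref{Srec}), however,
multiplies by $m^2$. We show now that a third polarization, measured on the full
sphere, prevents any growth of the errors.

Put $P=2\chi_3-\chi_1-\chi_2$. By (\ref{chi3}), $P={\cal P}\Phi$, where
${\cal P}\Phi=2\partial_\vartheta(\partial_\varphi\Phi/\sin\vartheta)$. The pair
$(Q,P)$ represents the traceless part of the Hessian of $\Phi$ on the sphere.
It is thus a pure gradient, or $E$ mode, in the language used for the
polarization of the cosmic microwave background, and we borrow from that field
the harmonic inversion~\cite{cmb}. Let $L=l(l+1)$. Bochner's formula,
$\int|\nabla\nabla Y|^2=\int(|\Delta Y|^2-|\nabla Y|^2)$, together with
$2|\nabla\nabla Y|^2=|\Delta Y|^2+|{\cal Q}Y|^2+|{\cal P}Y|^2$, shows that the
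pairs $({\cal Q}Y_{lm},{\cal P}Y_{lm})$ are orthogonal with squared norm
$L(L-2)$. Hence, for $l\ge2$,
\begin{subequations}\label{harm}
\begin{align}
\Phi_{lm}&=\frac1{L(L-2)}\int\big(Q\,{\cal Q}Y_{lm}^*
+P\,{\cal P}Y_{lm}^*\big)\,d\hk,\\
S_{lm}&=T_{lm}+\big(\tfrac12L-4-D\big)\Phi_{lm}.
\end{align}
\end{subequations}

The multiple energy image is $U(\br)=\int w(k)\,e^{-ikr}U(\br;k)\,dk$, where
$w$ is a smooth window vanishing at the ends of the band. We discard $l=0,1$ and
integrate the term in $D$ by parts:
\begin{align}
U(\br)=\sum_{l\ge2,\,m}(-i)^lY_{lm}(\hr)\int dk\,e^{-ix}\Big\{
&w\,j_l\,\big[T_{lm}+(\tfrac12L-4)\Phi_{lm}\big]\nonumber\\
&+\big[(kw)'j_l+w\,x\,(j_l'-ij_l)\big]\Phi_{lm}\Big\},\label{image}
\end{align}
with $j_l=j_l(x)$. In this form the data are never differentiated.

The only factor that might grow with $r$ is $x(j_l'-ij_l)$. To bound it, put
$u=xj_l$, so that $u''=(L/x^2-1)u$. The quantity $u'^2+(1-L/x^2)u^2$ has
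derivative $2Lu^2/x^3\ge0$ and tends to 1 at infinity, so it never exceeds 1.
Hence $|u'|\le1$ for $x^2\ge L$, and $u^2\le2$ for $x^2\ge2L$. For $x^2\le L$
the function $u$ is increasing and convex, so that $|u'|\le1$ there too. For
$x^2\le2L$, the sum rule $\sum_l(2l+1)j_l^2=1$ gives
$u^2\le2L/(2l+1)\le l+1$. It also gives $|j_l|<1/2$ for $l\ge2$. Since
$xj_l'=u'-j_l$, we have $x^2|j_l'-ij_l|^2\le l+13/4$ for all $x$, and so
\begin{equation}
\sum_{l\ge2}\frac{(2l+1)\,x^2|j_l'-ij_l|^2}{L(L-2)}
\le\sum_{l\ge2}\Big[\frac1{l^2-1}-\frac1{l(l+2)}\Big]\Big(l+\frac{13}4\Big)
=\frac{13}6<\Big(\frac32\Big)^2.\label{sum}
\end{equation}

Let $\delta_T(k)$ and $\delta_Q(k)$ be the root mean square errors, over the
sphere, of $T$ and of the vector $(Q,P)$. By Bessel's inequality,
\[
\sum|\delta T_{lm}|^2\le4\pi\delta_T^2,\qquad
\sum L(L-2)|\delta\Phi_{lm}|^2\le4\pi\delta_Q^2 .
\]
Apply the Schwarz inequality to each of the four terms of (\ref{image}), using
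$\sum_m|Y_{lm}|^2=(2l+1)/4\pi$, the sum rule, and (\ref{sum}). For $l\ge2$ one
has $L(L-2)\ge24$ and $|L-8|\le\sqrt{L(L-2)}$. The result is
\begin{equation}
|\delta U(\br)|\le\int\Big[|w|\,(\delta_T+2\delta_Q)
+\frac{|(kw)'|}{\sqrt{24}}\,\delta_Q\Big]dk .\label{bound}
\end{equation}
{\em The bound is the same at every image point, whatever the errors.} Its first
term is the corresponding bound for the uncorrected Barton transform. Division
by a Thomson factor that has zeros admits no bound of this kind.

\section{The size of the atoms.}

So far we have obtained the scalar hologram of the true density. For extended
atoms this still contains the form factor $f(q)$, which is a second source of
distortion. The potential acts on it as well.

Let $p(q^2)=c_0+c_1q^2+c_2q^4$ have real coefficients, and form
\begin{equation}
S_p=c_0S-c_1\nabla_{\bk}^2\Omega-4c_2k^2\partial_k^2\Omega .\label{Sp}
\end{equation}
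These operators map backgrounds into backgrounds, so $S_p$ is known from
$\chi_1$ and $\chi_2$ up to a background. By (\ref{lap}), and with the same
proviso, $S_p=\langle p(-\nabla_{\br}^2)K\rangle$. Integration by parts shows
that this is the scalar hologram of the density $p(-\nabla^2)\rho$. In other
words, {\em Eq.~(\ref{Sp}) replaces every form factor $f(q)$ by $p(q^2)f(q)$,
wherever the atom may be}.

Suppose that the atoms are identical and $1/f=p$. Then
$p(-\nabla^2)\rho=\sum_s\delta(\br-\br_s)$, and
\begin{equation}
S_p=-r_e\sum_s\frac{e^{ikr_s}}{r_s}\,e^{i\bk\cdot\br_s}+c.c.
+\text{background}.\label{point}
\end{equation}
An example is the exponential cloud $\propto e^{-r/d}$, for which
$f=Z/(1+q^2d^2)^2$. For such atoms the Thomson factor, the near field terms,
all the multipoles, and the curved wave correction of Ref.~\onlinecite{bai}
disappear together. This holds for any $kd$ and any $d/r_s$.

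For a general spherical atom the cancellation is only partial. The three
coefficients can be chosen to give $pf=1+O(q^6)$, or to make $pf$ as flat as
possible on $0\le q\le2k$. They are the only information on the atoms that is
used anywhere in the method.

\section{The limits at a single energy.}

The single energy hologram (\ref{Phi}) requires two polarizations, carries the
weight $g_2$, and lacks the harmonics $l=0,1$. We now prove that every exact
linear scheme has these three features.

Fix $k$. A linear scheme produces numbers
\[
I_\lambda=\sum_n\int c_{\lambda n}(\hk)\,\chi_{\be_{\lambda n}}(\bk)\,d\hk .
\]
Here $\lambda$ labels, for instance, the image points. The sum is finite, the
weights are integrable, and the polarizations may depend on $\hk$ and on
$\lambda$. This includes the BCM scheme, even if readjusted at each image point,
and any regularized SWIFT. The tensor
$\Gamma^\lambda_{ij}=\sum_nc_{\lambda n}\,
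{\rm Re}(\epsilon^*_{\lambda n,i}\,\epsilon_{\lambda n,j})$ is symmetric and
transverse to $\bk$.

A point scatterer of strength $Z$ at $\br$ gives $-r_eZJ_\lambda(\br)$, plus a
twin term proportional to $Z^*$. By (\ref{kernel}),
\begin{equation}
J_\lambda=\Big(g_0+\frac{g_1}{k^2}\Big)A_\lambda+\frac{g_2}{k^2}B_\lambda ,
\label{J}
\end{equation}
where
\[
A_\lambda=\int\Gamma^\lambda_{ii}\,\pw\,d\hk,\qquad
B_\lambda=\int\Gamma^\lambda_{ij}\,r_ir_j\,\pw\,d\hk .
\]
These are entire functions of $\br$. Using transversality one finds
\begin{equation}
(\nabla^2+k^2)A_\lambda=0,\qquad(\nabla^2+k^2)B_\lambda=2A_\lambda .\label{helm}
\end{equation}
We call the scheme exact if, for all $\br$ in some ball away from the origin,
\begin{equation}
J_\lambda(\br)=W(\br)\,u_\lambda(\br),\qquad
u_\lambda(\br)=\int\psi_\lambda(\hk)\,\pw\,d\hk ,\label{exact}
\end{equation}
with integrable $\psi_\lambda$ and some weight $W\not\equiv0$ independent of
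$\lambda$. This says that the output is what a scalar algorithm would give for an
isotropic scatterer. We also require that the scheme distinguish changes of
strength and of position, in the sense that the vectors
$(u_\lambda,\nabla u_\lambda)$ span $\mathbb C^4$ at each point of the ball. The
spots $u_\lambda=j_0(k|\br-\br_\lambda|)$, with $\br_\lambda$ running over the
image points, satisfy this requirement.

Take two labels, and put $X=A_\lambda u_\mu-A_\mu u_\lambda$ and
$Y=B_\lambda u_\mu-B_\mu u_\lambda$. Multiplying
$J_\lambda u_\mu-J_\mu u_\lambda=0$ by $k^2r^5e^{-ix}$ gives
\begin{equation}
\big[r^2(x^2-1)X+(3-x^2)Y\big]+ik|\br|\,\big[r^2X-3Y\big]=0 .
\end{equation}
By real analyticity this holds for all $\br\ne0$. Both brackets are entire. On a
line $\br=\tau{\bf n}$ the relation has the form $E_1(\tau)+|\tau|E_2(\tau)=0$.
Continuing from $\tau>0$ and from $\tau<0$, we get $E_1\pm\tau E_2=0$, so each
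bracket vanishes. The second gives $r^2X=3Y$, and the first then gives $2x^2Y=0$.
Thus $X=Y=0$.

On a smaller ball, where one of the $u_\mu$ has no zero, we can therefore write
$A_\lambda=\alpha u_\lambda$ and $B_\lambda=\beta u_\lambda$, with smooth
functions $\alpha,\beta$ independent of $\lambda$. Since $u_\lambda$ solves the
Helmholtz equation, (\ref{helm}) becomes
\[
u_\lambda\nabla^2\alpha+2\nabla\alpha\cdot\nabla u_\lambda=0,\qquad
u_\lambda(\nabla^2\beta-2\alpha)+2\nabla\beta\cdot\nabla u_\lambda=0 .
\]
The spanning condition forces $\nabla\beta=0$, and then $\alpha=0$. By
analyticity, $A_\lambda=0$ and $B_\lambda=\beta u_\lambda$ everywhere, and
$\beta\neq0$ because $W\not\equiv0$. Three conclusions follow.

First, $\Gamma^\lambda_{ii}=0$, by uniqueness of the Fourier transform. If only
one polarization is used in each direction, this trace is the weight $c_\lambda$
itself, and the output vanishes. Hence {\em at least two polarizations are
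necessary}, and an exact scheme can use only their differences.

Second, (\ref{J}) gives $W=\beta g_2/k^2$. Hence {\em the weight in
Eq.~(\ref{Phi}) is the only possible one}. In particular, $S$ cannot be obtained
in this way without varying the energy.

Third, $B_\lambda$ and its gradient vanish at the origin, so the same is true of
$u_\lambda$. This means $\int\psi_\lambda\,d\hk=0$ and
$\int\psi_\lambda\hk\,d\hk=0$. Hence {\em the harmonics $l=0,1$ are necessarily
lost}, however many polarizations are measured.

\section{An example and conclusions.}

Consider the case studied by BCM. It is bcc iron with lattice constant
2.87~\AA, at 11.23~keV, where $x_s\simeq9\pi/2$ for the eight nearest neighbours.
We take point atoms and the full sphere, and examine the direct spot of each atom
separately. The numbers below follow from the closed formulae; no simulation is
involved.

Take the polar axis through the chosen neighbour, so that the BCM polarization is
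$\be_1$. The two atoms on the axis give spherical spots. The other six lie at an
angle $\gamma$ from it, with $\sin^2\gamma=8/9$. For the one at azimuth zero, the
far field Thomson factor is $1-\frac89\sin^2\varphi$. Its average over the sphere
is $5/9$, and its averages with $\hat k_x^2,\hat k_y^2,\hat k_z^2$ are
$7/27$, $3/27$, $5/27$. These give the height of the spot and its curvatures at the
centre. Six of the eight neighbours therefore keep only $5/9$ of their amplitude,
and near their centres they are ellipsoids with axial ratio
$\sqrt{7/3}\approx1.53$. Raising the energy does not reduce these defects.

Now use $\Phi$, obtained from two polarizations at the same energy, with $l=0,1$
discarded. All eight spots are congruent, and they differ from the ideal one only
by (\ref{ghost}). At $x_s=9\pi/2$ one has $j_0=1/x_s$ and $j_1=1/x_s^2$. The height
is thus $1-x_s^{-2}-3x_s^{-4}\approx0.995$ of the ideal value. Up to $O(x_s^{-4})$,
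the radial and transverse curvatures are $k^2(1/3-x_s^{-2})$ and $k^2/3$, so the
axial ratio is about $1.008$. No position had to be guessed. If
Eq.~(\ref{single}) is used instead, the radial shift to be allowed for is
$0.012$~\AA.

In conclusion, the polarization dependence of an x--ray hologram is the second
derivative of a potential, and two measurements determine that potential up to a
background. The vector problem is thereby reduced to the scalar one for the whole
sample. Any algorithm written for scalar waves, such as those of
Refs.~\onlinecite{barton} and~\onlinecite{march}, can be applied to the result.
The limitations of scalar holography remain, namely the twin images and the
broadening due to a finite aperture. The derivation does not cover multiple
scattering, or an anisotropic resonant response of the scatterers or of the
detecting atom. Because $\chi_3$ is predicted by $\chi_1$ and $\chi_2$, a third
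measurement would test these assumptions without any structural model. The method
has not yet been tried on experimental data.

\end{document}
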